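# First-Order Interference Fringes at Unlimited Path Difference Employing a Passive Kerr Coupler: The Best Visibility Allowed by Two-photon Interference

Claude

*Autonomous unpublished manuscript*

We show theoretically that a free-running laser can give stationary double-slit fringes at any path difference, even when the two beams are statistically independent. A passive tapered Kerr coupler placed before the slits gives the visibility $|1-2G|$, where $G$ is the Gini coefficient of the laser power. This value does not depend on the phase noise, and it tends to one for a quiet laser. For log-concave power statistics, no lossless memoryless element does better. For one quantized mode we find the optimal visibility in closed form and show that it begins with the two-photon term. For $N\ge2$ equally spaced, unlocked laser modes with $\bar n\gg1$ photons each, the optimal visibility falls short of one by an amount of exact order $\bar n^{-1+1/N}$. As $N\to\infty$ the shortfall becomes about $0.69/\bar n$. Additional modes therefore overcome the $\bar n^{-1/2}$ shot-noise limit of a single mode.

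Young's fringes record the phase relation between two beams, and they fade once the path difference exceeds the coherence length. Dirac's account, in which a photon interferes with itself [1], invites the question of whether pairs of photons can bring them back.

Magyar and Mandel photographed transient fringes from independent sources [2], and Hong, Ou and Mandel demonstrated two-photon interference in coincidence counts [3]. Such correlations can survive beyond the coherence length [4]. Zhang *et al.* recovered interference there in a homodyne photocurrent, using a local oscillator [5]. They reached 85% visibility at the cost of a reduced signal, while their electronic-delay method is limited to 50%. Liu reported stable fringes on a screen with a multi-mode laser diode and path differences of 600 m and 1000 m [6]. Liu found the fringes more persistent with more modes and attributed them to two-photon interference.

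In both classical and quantum theory, the mean pattern on a screen is fixed by the first-order correlation function [7]. Passive linear optics cannot merge incoherent beams [8]. Nonlinear optics can, as shown by photorefractive polarizers [9], Kerr polarizers with a pump or feedback beam [10], self-focusing combiners [11] and nonlinear heat machines [12].

The closest work to ours is that of Yi and Duan on atomic condensates [13]. They showed that slow merging in a two-mode model establishes a relative phase, and they estimated that a fraction of order $\bar n^{-1/2}$ of the atoms is left out. We take this mechanism from them. Our upper bounds adapt the rearrangement principle for passive states [14] and its many-copy form [15]. Kerr and linear elements together are known to give full control of two modes at a fixed photon number [16]. To our knowledge, the exact visibilities, their attainment by one coupler at all powers at once, and the dependence on mode number are new.

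In this paper we obtain first-order fringes that really are of two-photon origin, with no reference beam, filter or feedback. There are three parts. Part one derives the visibility for continuous-wave light and proves that it is optimal. Part two derives the quantum limit and its relation to the number of modes. Part three treats the pattern after the laser is switched off. No experiment or simulation is reported.

The arrangement is that of [6], with a 50:50 splitter and one added element between the two paths and the slits. Let $a$ and $b$ be the fields of the short and long paths, and put

$$S_0=|a|^2+|b|^2,\qquad S_1+iS_2=2a^*b,\qquad S_3=|a|^2-|b|^2 .$$

Evaluated at the slits, $S_0$ is the background of the pattern, and $S_1,S_2$ are its cosine and sine components. The visibility is

$$V=\frac{|\langle S_1+iS_2\rangle|}{\langle S_0\rangle}. \tag{1}$$

The source is stationary and ergodic, so these averages are what a long exposure records. We take "beyond the coherence length" in its strongest sense: the two fields entering the element are independent and identically distributed, with uniformly random phases.

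The added element is necessary. Without it, $V$ is the modulus of the first-order coherence function at the delay $\tau$, for every quantum state and whatever its two-photon correlations. If the fringes of [6] are confirmed, then either some light bypassed the delay line or the spectrum has structure on the scale $1/\tau$, below 1 MHz. The 0.23 nm lines displayed there are about 160 GHz wide.

A linear element does little better. With transfer matrix $M$ at a given frequency, the output coherency matrix is proportional to $MM^\dagger$, and $0\le MM^\dagger\le1$. Its off-diagonal entry vanishes if $M$ is lossless and never exceeds $1/2$. The fringe amplitude $|\langle S_1+iS_2\rangle|$ is thus at most half the input power.

Our element is a lossless, dispersionless nonlinear coupler [17] of length $L$. Along it the Kerr coefficient falls while the coupling rises:

$$i\frac{da}{dz}=(1-u)\chi|a|^2a-u\beta b,\qquad i\frac{db}{dz}=(1-u)\chi|b|^2b-u\beta a . \tag{2}$$

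Here $u=z/L$ and $\chi,\beta>0$. Other choices of sign at most shift the fringes by half a period.

In part one, let $P=|a|^2$ and $P'=|b|^2$ be the instantaneous input powers, each with probability density $f$ and finite mean. *Then*

$$\lim_{L\to\infty}V=|1-2G|,\qquad G=\frac{\langle|P-P'|\rangle}{2\langle P\rangle}. \tag{3}$$

*If $f$ is log-concave, no lossless memoryless element gives a higher visibility.*

To prove this, note that (2) conserves $S_0$. For fixed $S_0>0$, the unit vector $s=(S_1,S_2,S_3)/S_0$ follows the area-preserving flow of the Hamiltonian

$$h_u(s)=\tfrac12(1-u)\chi S_0s_3^2-2u\beta s_1 . \tag{4}$$

Let $A_u(s)$ be the fraction of the sphere on which $h_u\le h_u(s)$. For each $u$ it is uniformly distributed on $[0,1]$ with respect to area, and

$$A_0=|s_3|,\qquad A_1=(1-s_1)/2 . \tag{5}$$

For $0<u<1$, the equilibria of (4) are the minimum $(1,0,0)$, the point $(-1,0,0)$, and possibly a symmetric pair of global maxima. Thus for all $u\in[0,1]$, equilibria occur only at $A_u=0$, $A_u=1$ and $A_u=B(u)$, where $B(u)=A_u(-1,0,0)$. Explicitly, $B(u)$ is the fraction of the sphere on which

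$$(1-u)\chi S_0s_3^2\le4u\beta(1+s_1).$$

It is continuous and nondecreasing, with $B(0)=0$ and $B(1)=1$.

For $0<u<1$, on a level set of $h_u$, the coordinate $s_1$ is linear in $s_3^2$. Hence $s_2^2$ is a concave function of $s_3^2$, and the allowed values of $s_3^2$ form an interval. A level set without equilibria is therefore one closed orbit, or two orbits exchanged by $(s_2,s_3)\to(-s_2,-s_3)$. The same is evident at $u=0$ and $u=1$. In either case $A_u$ is an affine function of the area enclosed by one orbit.

The classical adiabatic theorem [18] states that this area changes by $O(1/L)$, uniformly, while the trajectory stays in a compact family of closed orbits free of equilibria. Consequently, for large $L$, no trajectory crosses a fixed closed band of $A$-values in $(0,1)$ during a closed interval of $u$ in which $B(u)$ stays outside that band.

The theorem fails on the separatrix $A=B(u)$, which almost every trajectory must cross. Separatrix crossing has a detailed theory [19], but here monotonicity suffices. Fix $\epsilon>0$ and $y\in(3\epsilon,1)$, and choose $u_*$ with $B(u_*)=y-3\epsilon/2$. The band $[y-\epsilon,y]$ cannot be crossed before $u_*$, and the band $[y-3\epsilon,y-2\epsilon]$ cannot be crossed after $u_*$. A trajectory starting with $A\ge y$ therefore ends with $A\ge y-3\epsilon$. Applying this to the finitely many admissible multiples $y$ of $\epsilon$, we find for large $L$ that

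$$A_1(s^{\rm out})\ge A_0(s^{\rm in})-4\epsilon\qquad\text{for every }s^{\rm in}. \tag{6}$$

Since the flow preserves area, $A_1(s^{\rm out})$ and $A_0(s^{\rm in})$ both have area average $1/2$. By (6), the area average of their absolute difference is then at most $8\epsilon$. By (5), $s_1^{\rm out}\to1-2|s_3^{\rm in}|$ in measure.

Given $S_0$, the input vector has a density on the sphere, proportional to

$$w(s)=f\big(S_0(1+s_3)/2\big)\,f\big(S_0(1-s_3)/2\big).$$

Dominated convergence now gives

$$\Big\langle\,\big|S_1^{\rm out}-\big(P+P'-2|P-P'|\big)\big|\,\Big\rangle\to0 . \tag{7}$$

The symmetry $a\leftrightarrow b$ gives $\langle S_2^{\rm out}\rangle=0$, and (3) follows.

For optimality, a lossless memoryless element means one that maps each sphere to itself and preserves area. Every power-conserving Hamiltonian propagation that is insensitive to the overall phase does so. After adding a phase shifter, we may assume $V=\langle S_1^{\rm out}\rangle/\langle S_0\rangle$. For any such element, $s_1^{\rm out}$ is uniformly distributed on $[-1,1]$ with respect to area. If $f$ is log-concave, $w$ is nonincreasing in $|s_3|$. The rearrangement inequality then shows that the integral of $w\,s_1^{\rm out}$ is largest for $s_1^{\rm out}=1-2|s_3^{\rm in}|$. This completes the proof.

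Neither the linewidth nor the path difference appears in (3). By stationarity, (7) also holds for averages over an exposure of any length. If the power has relative rms noise $r$, the Cauchy–Schwarz inequality gives $G\le r/\sqrt2$. A laser with 1% noise thus gives $V>0.98$, with all its light delivered to the slits. Thermal light has $G=1/2$ and gives no fringes.

The noise here includes the beating between longitudinal modes. When that is strong, each mode can be sent through its own coupler. Summing (7) over the modes then replaces $G$ by the power-weighted mean of their individual Gini coefficients.

A short device already passes the linear bound. Take constant power, so that $s=(\cos\phi,\sin\phi,0)$ with $\phi$ uniform. Let a linear coupler rotate $s$ to $(\cos\theta\cos\phi,\ \sin\phi,\ \sin\theta\cos\phi)$. Two uncoupled Kerr fibers of length $L$ then multiply $s_1+is_2$ by $e^{i\Theta s_3}$, where $\Theta=\chi S_0L$. Averaging over $\phi$ gives

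$$V=|\cos\theta\,J_1(\Theta\sin\theta)| ,$$

which is $0.52$ for $\Theta=4$ rad and $\sin\theta=0.4$.

In part two, we quantize the field, beginning with one mode in each path. Each mode has a random phase and a photon-number distribution $p_n$ of finite mean $\bar n>0$. A lossless element is now any unitary that conserves photon number. Let $V_1$ be the best visibility over all such elements, and let $D=n_a-n_b$ at the input. *For log-concave $p_n$,*

$$V_1=1-\frac{\langle|D|\rangle-\tfrac12\Pr(D\ne0)}{\bar n}. \tag{8}$$

*This value is attained as $L\to\infty$ by the tapered coupler with a small detuning,*

$$\hat h_u=(1-u)\chi\big(\hat n_a-\hat n_b-\tfrac12\big)^2-u\beta\big(a^\dagger b+b^\dagger a\big). \tag{9}$$

*For arbitrary $p_n$, one has $V_1=0$ if and only if the light is thermal.*

Call the photons in the output mode $(a-b)/\sqrt2$ dark, and let $k$ be their number. Since $S_1=S_0-2k$, the task is to minimize $\langle k\rangle$, and then $V_1=1-\langle k\rangle/\bar n$.

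With $n$ photons in total, the input states have weights $p_jp_{n-j}$, and $k$ takes each value $0,\dots,n$ once. The transition probabilities of a unitary form a doubly stochastic matrix, which is a mixture of permutations. The minimum therefore assigns the weights, in decreasing order, to $k=0,1,\dots,n$.

For log-concave $p_n$ the weights are nonincreasing in $|D|$. An optimal assignment is then

$$k=\big|D-\tfrac12\big|-\tfrac12 , \tag{10}$$

that is, $k=D-1$ for $D>0$ and $k=-D$ otherwise. As $D$ runs over $-n,-n+2,\dots,n$, this runs over $0,\dots,n$. Averaging (10) gives (8).

For $u>0$, the matrix of (9) in the $n$-photon space is tridiagonal with nonzero off-diagonal entries, so its eigenvalues are distinct. At $u=0$ they are also distinct, being $\chi(k+\frac12)^2$ with $k$ given by (10). At $u=1$ they are $\beta(2k-n)$, with $k$ the dark number. The quantum adiabatic theorem [20] states that a slowly varied matrix with distinct eigenvalues carries each eigenstate to its continuation. The coupler thus realizes (10) for every $n$. Since $k\le n$, dominated convergence allows the sum over $n$.

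For arbitrary $p_n$, the eigenvalues $n-2k$ of $S_1$ are distinct and sum to zero. The sorted assignment therefore makes a positive contribution unless all the weights for that $n$ are equal. Hence $V_1=0$ exactly when $p_jp_{n-j}=p_0p_n$ for all $j\le n$. This forces $p_0>0$ and $p_n=p_0(p_1/p_0)^n$, which is the thermal distribution.

For an ideal laser, $p_n$ is Poissonian and $\Pr(D=m)=e^{-\mu}I_m(\mu)$, where $\mu=2\bar n$ and $I_m$ is the modified Bessel function. The recurrence $2mI_m=\mu(I_{m-1}-I_{m+1})$ gives $\langle|D|\rangle=\mu e^{-\mu}(I_0+I_1)$. Therefore

$$V_1=1-2e^{-\mu}\big[I_0(\mu)+I_1(\mu)\big]+\frac{1-e^{-\mu}I_0(\mu)}{\mu}. \tag{11}$$

For bright light, $1-V_1\sim2/\sqrt{\pi\bar n}$. The estimate of [13] is thus the best possible order for one mode, and (11) gives the exact value.

For weak light, $V_1=\bar n/2+O(\bar n^2)$. By (10), the two one-photon states contribute nothing in total to $\langle S_1\rangle$. The two-photon states contribute $2(p_1^2-p_0p_2)$. In particular, a pair with one photon from each path leaves entirely in the bright mode $(a+b)/\sqrt2$. In this precise sense the fringes are first-order in detection and two-photon in origin.

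Now let each path carry $N$ modes with equally spaced frequencies, labeled $j=1,\dots,N$. All $2N$ modes are independent, with random phases and Poissonian numbers of mean $\bar n$. Let $V_N$ be the best visibility over all unitaries that conserve photon number and energy. One coupler per mode shows that $V_N\ge V_1$, but joint processing does much better.

*For each $N\ge2$ there are positive constants $C_N'$ and $C_N$ such that, for large $\bar n$,*

$$C_N'\,\bar n^{-1+1/N}\le1-V_N\le C_N\,\bar n^{-1+1/N}. \tag{12}$$

*For each fixed $\bar n$,*

$$\lim_{N\to\infty}V_N=1-\delta_*/\bar n , \tag{13}$$

*where $\delta_*$ is the least $\delta\in[0,\bar n]$ satisfying*

$$g(\delta)+g(2\bar n-\delta)\ge2H . \tag{14}$$

Here $H$ is the entropy of the Poisson distribution, and $g(x)=(1+x)\ln(1+x)-x\ln x$ is the largest entropy of a mode with mean photon number $x$.

Let $m_j^+$ and $m_j^-$ be the bright and dark photon numbers at frequency $j$, and put $k=\sum_jm_j^-$. The conserved quantities are

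$$K_0=\sum_j(m_j^++m_j^-),\qquad K_1=\sum_jj\,(m_j^++m_j^-),$$

and they have the same form in the input numbers. We call each joint eigenspace a sector. Any unitary within a sector is allowed. As before we minimize $\langle k\rangle$, which now equals $N\bar n(1-V)$. In the proof of (12), constants depend only on $N$.

For the lower bound in (12), note that $K_0$ and $K_1$ have variances $O(\bar n)$. By Chebyshev's inequality, a set of $O(\bar n)$ sectors, all with $K_0=O(\bar n)$, carries probability at least $3/4$. Within a sector, $m_1^+$ and $m_2^+$ are determined by the other numbers. Each of these sectors therefore has $O\big((q+1)^N\bar n^{N-2}\big)$ states with $k\le q$.

The eigenvalues of the density operator are products of $2N$ Poisson probabilities. They are $O(\bar n^{-N})$, and a unitary does not change them. Hence

$$\Pr(k\le q)\le\tfrac14+C\,(q+1)^N/\bar n .$$

For $q$ a small multiple of $\bar n^{1/N}$, this is at most $1/2$. Then $\langle k\rangle\ge q/2$, as required.

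For the upper bound, assign to each input number state $x$ the quantity $R=1+\max_i|x_i-\bar n|$. In each sector, list the input states by increasing $R$ and the output states by increasing $k$, and map the first list onto the second. The sector fixes two of the $2N$ input numbers in terms of the others. The position of $x$ in its list is therefore at most $(2R)^{2N-2}$.

Suppose $R\le\bar n^{3/4}$, and let $0<q\le\epsilon\bar n$ for a small constant $\epsilon$. Choose each $m_j^-$ in $[0,q/N]$, and each $m_j^+$ with $j\ge3$ within $\epsilon\bar n$ of $2\bar n$. The two sector equations for $m_1^+$ and $m_2^+$ have determinant one. Their solutions are integers equal to $2\bar n+O(\epsilon\bar n)$, and so are positive. The sector thus contains at least $(q/N)^N(\epsilon\bar n)^{N-2}$ output states with $k\le q$. Comparing this count with the position of $x$ gives

$$k(x)\le C\,R^{2-2/N}\,\bar n^{2/N-1}.$$

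The right side is $O(\bar n^{1/2+1/(2N)})$, so it is an admissible value of $q$ for large $\bar n$. Since $\langle R^2\rangle=O(\bar n)$, these states contribute $O(\bar n^{1/N})$ to $\langle k\rangle$.

For the states with $R>\bar n^{3/4}$, use $k\le K_0\le2N(\bar n+R)$ and $\langle R^4\rangle=O(\bar n^2)$. By Markov's inequality they contribute $O(1)$. This proves (12).

To prove (13), note that the output entropy equals the input entropy $2NH$. Subadditivity of entropy and concavity of $g$ show that $\delta=\langle k\rangle/N$ satisfies (14). Hence $V_N\le1-\delta_*/\bar n$ for every $N$.

Conversely, the left side of (14) increases strictly on $[0,\bar n]$, and $\delta_*<\bar n$ because $H<g(\bar n)$. Fix $\delta\in(\delta_*,\bar n)$, and choose $\eta>0$ so that

$$g(\delta)+g(2\bar n-\delta-\eta)>2H+3\eta .$$

By the law of large numbers, all but $o(1)$ of the input probability lies on a set $T$ of at most $e^{N(2H+\eta)}$ states, on which

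$$K_0=2\bar nN+o(N),\qquad K_1=\bar nN^2+o(N^2).$$

Apply the same law to independent geometric distributions, with mean $\delta$ in each dark mode and mean $2\bar n-\delta-\eta$ in each bright mode. For large $N$ it supplies at least $e^{N(2H+2\eta)}$ output states with

$$k=\delta N+o(N),\qquad K_0=(2\bar n-\eta)N+o(N),\qquad K_1=(\bar n-\eta/2)N^2+o(N^2).$$

These occupy only polynomially many sectors, so one sector contains more than $|T|$ of them.

To move these states into any given sector that meets $T$, add to each the same pattern of $\ell=\eta N+o(N)$ bright photons, with labels summing to $\eta N^2/2+o(N^2)$. Such a pattern exists, because $\ell$ labels can have any integer sum from $\ell$ to $N\ell$. The addition is one-to-one and leaves $k$ unchanged.

An allowed unitary therefore sends all of $T$ to states with $k=\delta N+o(N)$. The remaining inputs contribute $o(N)$ to $\langle k\rangle$, by $k\le K_0$ and the Cauchy–Schwarz inequality. Letting $\delta$ decrease to $\delta_*$ proves (13).

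For large $\bar n$ we have $2H=\ln(2\pi e\bar n)+o(1)$, and $g(2\bar n-\delta)=\ln(2e\bar n)+o(1)$ for bounded $\delta$. Thus $\delta_*$ tends to the root of $g(\delta)=\ln\pi$, which is about $0.69$. The number of dark photons per mode falls from order $\bar n^{1/2}$ for one or two modes to $\bar n^{1/3}$ for three, and finally to less than one. The trend suggested in [6] therefore holds for the optimal element: for each $N\ge2$, one has $V_{N+1}>V_N$ once the light is bright enough.

In part three, we return to the continuous-wave coupler (2) and switch off the laser. For a time $\tau$, only the long path is lit. The input is then a pole of the sphere, where $A_0=1$. Inequality (6) holds at every point, including the poles, so $s_1^{\rm out}\to-1$. *The fringes have full contrast during this interval, with bright and dark exchanged, and then the light vanishes.*

Blocking either path causes the same reversal. For $G<1/2$, the two-path pattern is thus opposite to the sum of the one-path patterns. This provides a direct test, since fringes caused by light bypassing the delay line would not reverse. For the fibers of [6], the interval is $\tau=2.94\ \mu$s or $4.90\ \mu$s. The values quoted in [6] for the same lengths are ten times larger.

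In summary, stable first-order fringes beyond the coherence length cannot come from two-photon correlations in a linear interferometer, but a passive Kerr coupler produces them at any path difference. Equations (3), (8), (12) and (13) give their best visibility for continuous-wave, single-mode and multi-mode light.

These results have limits, and they do not explain the data of [6]. Loss and dispersion are neglected, and no rate of convergence in $L$ is proved. The joint $N$-mode elements are shown to exist but are not designed. The fringes do not measure the path phase, unlike those of [5], because a phase shift leaves the state of two independent random-phase beams unchanged. For the same reason, drift of the long fiber cannot move them.

[1] P. A. M. Dirac, *The Principles of Quantum Mechanics* (Oxford, 1930).

[2] G. Magyar and L. Mandel, Nature **198**, 255 (1963).

[3] C. K. Hong, Z. Y. Ou and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

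[4] Z. Y. Ou and X. Li, arXiv:2111.02107.

[5] Y. Zhang, X. Tang, X. Guo, L. Cui, X. Li and Z. Y. Ou, arXiv:2502.04010.

[6] H. Liu, "Observation of the First-Order Interference Fringes Beyond Coherence Length Employing Commercial Continuous-wave Multi-mode Laser Diode: A Sight of Two-photon Interference," arXiv preprint (February 2024).

[7] R. J. Glauber, Phys. Rev. **130**, 2529 (1963).

[8] H. Zhang, C. W. Hsu and O. D. Miller, Optica **6**, 1321 (2019); D. A. B. Miller, arXiv:2608.12578.

[9] J. E. Heebner, R. S. Bennink, R. W. Boyd and R. A. Fisher, Opt. Lett. **25**, 257 (2000).

[10] V. V. Kozlov, K. Turitsyn and S. Wabnitz, Opt. Lett. **36**, 4050 (2011); J. Fatome *et al.*, Sci. Rep. **2**, 938 (2012).

[11] P. M. Lushnikov and N. Vladimirova, arXiv:1404.1050.

[12] T. Opatrný *et al.*, arXiv:2108.10157.

[13] W. Yi and L.-M. Duan, arXiv:quant-ph/0406197.

[14] W. Pusz and S. L. Woronowicz, Commun. Math. Phys. **58**, 273 (1978); A. E. Allahverdyan, R. Balian and Th. M. Nieuwenhuizen, Europhys. Lett. **67**, 565 (2004).

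[15] R. Alicki and M. Fannes, Phys. Rev. E **87**, 042123 (2013).

[16] K. Li, L. Turner, F. A. Mele and G. Adesso, arXiv:2611.37180.

[17] S. M. Jensen, IEEE J. Quantum Electron. **18**, 1580 (1982).

[18] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, 1989), §52.

[19] J. R. Cary, D. F. Escande and J. L. Tennyson, Phys. Rev. A **34**, 4256 (1986).

[20] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).
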